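# Reasoning about Repeating Tuples with Nested Counter Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the logic of repeating values over finite words whose variables hold records. Its parameter is a family of *keys*, the sets of fields on which records may be compared. Demri, Figueira and Praveen proved that satisfiability is 2EXPSPACE-complete for single values and undecidable for pairs. We determine the complexity for every family of keys. Satisfiability is decidable exactly when the keys form a hierarchy. It is then 2EXPSPACE-complete at depth 1, $\mathbf F_{\omega\cdot2}$-complete at depth 2, and $\mathbf F_{\Omega_{h-1}}$-complete at depth $h\ge3$, where $\Omega_k$ is a tower of $k$ omegas. The upper bounds come from an extension of Rackoff's method to trees. This extension also settles the complexity of coverability in nested counter systems of every fixed order.

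## 1. Introduction

**Words with records.** The logic LRV extends linear-time temporal logic with local equalities between data values and with *obligations*, which demand that a current value reappear later. Building on [DDG12], Demri, Figueira and Praveen [DFP16] showed that its satisfiability problem is 2EXPSPACE-complete. They also showed that obligations on pairs of values make it undecidable.

Many specifications lie between these two cases. A thread may be identified by a triple (host, process, thread), and one may want to follow a host, a process of a host, or a thread of a process, but never a thread number on its own. We therefore fix a family $\mathcal K$ of keys and let $\mathrm{LRV}[\mathcal K]$ compare records on these keys only.

**Motivations.** Decker, Habermehl, Leucker and Thoma [DHLT14] extended the 2EXPSPACE bound to a richer logic on single values. For a logic with tree-ordered attributes, they proved decidability and Ackermann-hardness. Decker and Thoma [DT16] characterised the attribute orderings for which a version of freeze LTL is decidable, using *nested counter systems* of order $h$ ($h$-NCS).

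Balasubramanian and Schmidt [BS26] recently proved that coverability is $\mathbf F_{\Omega_h}$-complete for $h$-NCS *with resets*. Without resets, the best known bounds are $\mathbf F_{\Omega_{h-1}}$-hardness and membership in $\mathbf F_{\Omega_h}$; see Delpy, Muscholl and Sutre [DMS26]. Repetitions of tuples turn out to correspond to the model without resets, so classifying the logics $\mathrm{LRV}[\mathcal K]$ requires closing this gap.

**Our contribution.** Call $\mathcal K$ *hierarchical* if, for every $K\in\mathcal K$:

- **(H1)** the keys contained in $K$ form a chain under inclusion;
- **(H2)** $K$ is not contained in the union of the keys that do not contain $K$.

The *depth* of $\mathcal K$ is the largest number of keys in a chain. For instance, $\{ab,bc\}$ is hierarchical of depth 1, and $\{a,ab,ac\}$ is hierarchical of depth 2. The family $\{a,b,abc\}$ violates (H1), and $\{ab,bc,ca\}$ violates (H2).

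**Theorem 1.1.** *If $\mathcal K$ is not hierarchical, then $\mathrm{SAT}(\mathrm{LRV}[\mathcal K])$ is undecidable. If $\mathcal K$ is hierarchical of depth $h$, then it is 2EXPSPACE-complete for $h=1$, $\mathbf F_{\omega\cdot2}$-complete for $h=2$, and $\mathbf F_{\Omega_{h-1}}$-complete for $h\ge3$.*

The two results of [DFP16] correspond to $\mathcal K=\{a\}$ and $\mathcal K=\{a,b,ab\}$. The paper establishes the following.

i. Every non-hierarchical family can encode linked lists, and hence Minsky machines (Section 3). Condition (H1) is the analogue of the tree condition of [DT16]. Condition (H2) accounts for keys that are determined jointly by other keys.

ii. At depth $h$, satisfiability is equivalent to control state reachability for systems that rewrite trees of height $h$ (Sections 4 and 6).

iii. One argument bounds the shortest runs of these systems at all heights (Section 5). This is the main technical result. It recovers the known bounds at heights 1 and 2, and improves $\mathbf F_{\Omega_h}$ to $\mathbf F_{\Omega_{h-1}}$ at every height $h\geq3$.

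iv. We deduce the exact complexity of $h$-NCS coverability, and we also classify the logics with past obligations (Section 7).

The lower bounds in the decidable cases rest on hardness results from [DFP16, LS16, BS26, DMS26].

## 2. Preliminaries

### 2.1. Logics of Repeating Tuples

Fix a finite set $A$ of *fields* and a nonempty family $\mathcal K$ of nonempty subsets of $A$. A *record* is an element of $\mathbb N^A$. A *model* $\sigma$ is a finite nonempty sequence of maps from variables to records. The formulas of $\mathrm{LRV}[\mathcal K]$ are

$$\varphi::= x\approx_K \mathsf X^k y\mid x\approx_K\langle\varphi?\rangle y\mid x\not\approx_K\langle\varphi?\rangle y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\mathsf X^{-1}\varphi\mid\varphi\,\mathsf S\,\varphi,$$

where $K\in\mathcal K$ and $k\ge0$ is written in unary. At position $i$:

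- $x\approx_K\mathsf X^ky$ holds if $i+k<|\sigma|$ and the records $\sigma(i)(x)$ and $\sigma(i+k)(y)$ agree on $K$;
- $x\approx_K\langle\varphi?\rangle y$ holds if, for some $i'>i$ satisfying $\varphi$, the records $\sigma(i)(x)$ and $\sigma(i')(y)$ agree on $K$;
- $x\not\approx_K\langle\varphi?\rangle y$ is defined likewise, with "do not agree".

The other connectives, including the derived operators $\mathsf F$ and $\mathsf G$, have their usual meaning. A formula is satisfiable if it holds at position 0 of some model. The logic $\mathrm{PLRV}[\mathcal K]$ also has *past obligations* $\langle\varphi?\rangle^{-1}$, for which $i'<i$. We use propositional variables freely, since each can be coded as $x\approx_Ky$ with two dedicated variables.

We write $\mathrm{LRV}[h]$ when $A=\{1,\dots,h\}$ and the keys are the sets $\{1,\dots,j\}$ for $1\le j\le h$. In that case $\approx_j$ compares prefixes of length $j$, and $\approx_0$ is always true. Thus $\mathrm{LRV}[1]$ is LRV.

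### 2.2. Basics on Tree Systems

For a finite set $\Lambda$ of labels, $T_h$ is the set of finite unordered $\Lambda$-labelled trees of height at most $h$. The root has depth 0, and $|t|$ is the number of nodes of $t$. An *embedding* is an injection that preserves the root, the parent relation and the labels. We write $t\le t'$ if $t$ embeds in $t'$. A sequence $t_0,t_1,\dots$ is *bad* if $t_i\not\le t_j$ whenever $i<j$.

A *tree system of height $h$* is a finite set of *rules* $(L,R)$. Here $L,R\in T_h$, and $R$ is obtained from $L$ by relabelling nodes and adding new ones. To apply a rule to $t$, choose an embedding of $L$ in $t$, relabel its image as in $R$, and attach the nodes of $R\setminus L$. The nodes in the image are said to be *matched*.

The *control state reachability problem* is given a system and labels $q_0\ne q_f$. It asks whether the one-node tree $q_0$ has an *accepting run*, that is, a run ending in a tree with root label $q_f$.

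An $h$-NCS [DT16] has rules that match a single path from the root and relabel it. A rule may also extend the path, or delete the subtree at one of its non-root nodes. *Coverability* asks, given $t$ and $t'$, whether $t$ can reach some $t''\ge t'$.

Coverability for $h$-NCS reduces to control state reachability for tree systems of height $h$. Instead of deleting a subtree, give its root a label that no rule matches. Then add one rule that builds $t$ and one that recognises $t'$.

### 2.3. Fast-Growing Complexity

Let $\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$. We use the fast-growing functions $F_\kappa$ and the classes of [Sch16]. The class $\mathbf F_\kappa$ consists of the problems decidable in time $F_\kappa(p(n))$ for some $p$ in the class $\mathscr F_{<\kappa}$ of functions of lower level. For $\kappa\geq3$, it is unaffected by nondeterminism and by elementary overheads. Put
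$$\kappa_2=\omega\cdot2,\qquad \kappa_h=\Omega_{h-1}\quad(h\ge3).$$

For $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_k}<\varepsilon_0$ in Cantor normal form, let $\|\alpha\|=\sum_i(1+\|\beta_i\|)$. We write $\oplus$ for the natural sum, and $\alpha\otimes m$ for the natural sum of $m$ copies of $\alpha$.

**Proposition 2.1** [Sch14, Sch16]**.** *Let $h\ge2$ and let $E$ be an elementary function. There is $p\in\mathscr F_{<\kappa_h}$ such that every sequence $\omega^{\kappa_h}>\zeta_0>\dots>\zeta_N$ with $\|\zeta_\ell\|\le E(n+\ell)$ for all $\ell$ satisfies $N\le F_{\kappa_h}(p(n))$.*

This is the length function theorem for ordinals [Sch14], combined with the invariance of these classes under elementary control functions [Sch16, Section 4].

## 3. The Power of Overlapping Keys: From Minsky Machines to SAT(LRV[$\mathcal K$])

We first show that a non-hierarchical family can describe edges together with their two endpoints. A *view* is a pair $z=(x,K)$ of a variable and a key. Its value at position $i$ is the restriction of $\sigma(i)(x)$ to $K$.

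**Lemma 3.1.** *If $\mathcal K$ is not hierarchical, there are views $e,z_0,z_1$ and a formula $\Gamma$ with the following properties.*

(a) *In every model of $\Gamma$, two positions that agree on $e$ also agree on $z_0$ and on $z_1$.*

(b) *For every finite nonempty sequence of pairs $(s^i_0,s^i_1)\in\mathbb N^2$, there is a model of $\Gamma$ in which positions $i,i'$ agree on $z_b$ iff $s^i_b=s^{i'}_b$, and agree on $e$ iff their pairs are equal.*

*Proof.* Given sets of fields $U_0,U_1$, let $\mathrm{rec}(s_0,s_1)$ be the record with value $s_0$ on $U_0\setminus U_1$, value $s_1$ on $U_1\setminus U_0$, and value 0 elsewhere.

Suppose that (H1) fails, so that some key $K$ contains incomparable keys $U_0,U_1$. Take $e=(x,K)$, $z_b=(x,U_b)$ and $\Gamma=\top$. Then (a) is immediate. For (b), give $x$ the value $\mathrm{rec}(s_0^i,s_1^i)$.

Suppose that (H2) fails at $K$. Take a minimal cover of $K$ by keys that do not contain $K$. It has at least two members. Let $U_0$ be one of them and let $U_1$ be the union of the others. Then $K\subseteq U_0\cup U_1$, and $K$ meets both $U_0\setminus U_1$ and $U_1\setminus U_0$.

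Local agreement on a union of keys can be expressed by a conjunction. Take $e=(x,K)$, $z_b=(x_b,K)$ and
$$\Gamma=\mathsf G\Big((\mathsf X\top\Rightarrow o\approx_{U_0\cup U_1}\mathsf Xo)\wedge\bigwedge_{b=0,1}(x_b\approx_{U_b}x\ \wedge\ x_b\approx_{U_{1-b}}o)\Big).$$
The variable $x_b$ equals $x$ on $K\cap U_b$ and is constant on the rest of $K$, which gives (a). For (b), give $x,x_0,x_1,o$ the values $\mathrm{rec}(s^i_0,s^i_1)$, $\mathrm{rec}(s^i_0,0)$, $\mathrm{rec}(0,s^i_1)$ and $\mathrm{rec}(0,0)$. ∎

**Theorem 3.2.** *If $\mathcal K$ is not hierarchical, then $\mathrm{SAT}(\mathrm{LRV}[\mathcal K])$ is undecidable.*

*Proof.* We reduce from the halting problem for Minsky machines with increments, decrements and zero tests. A run is written from right to left. The last position represents the initial configuration, and every other position is labelled with a transition. A propositional LTL formula states that these transitions form a path from the initial state to the final state.

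For each counter $c$, take a separate copy of $\Gamma,e,z_0,z_1$. Take also a proposition, whose value $b\in\{0,1\}$ is tested by the formula $\mathit{par}_b$. Let $\mathit{inc}_c$ hold at the increments of $c$. For a view $z=(x,K)$, put
$$\mathit{same}(z)=(x\approx_K\mathsf Xx),\qquad \mathit{seen}(z,\psi)=(x\approx_K\langle\psi?\rangle x).$$
The last position must satisfy $\mathit{par}_0$. Any other position satisfying $\mathit{par}_b$ must satisfy the following.

1. If it increments $c$: $\ \mathsf X\mathit{par}_{1-b}\wedge\mathit{same}(z_{1-b})\wedge\neg\mathit{seen}(z_b,\top)$.
2. If it decrements $c$: $\ \mathsf X\mathit{par}_{1-b}\wedge\mathit{same}(z_{1-b})\wedge\mathit{seen}(e,\mathit{inc}_c\wedge\mathit{par}_{1-b})$.
3. Otherwise: $\ \mathsf X\mathit{par}_b\wedge\mathit{same}(z_b)$. If it tests $c$ for zero, it must also satisfy $\mathit{par}_0\wedge\mathit{seen}(z_0,\neg\mathsf X\top)$.

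Consider a model of all these conditions. The *current vertex* at a position satisfying $\mathit{par}_b$ is the pair formed by $b$ and the value of $z_b$. Give the initial current vertex height 0. By (1), an increment moves to a vertex that has not been used before. Give that vertex the height of the preceding current vertex plus one.

By (2) and Lemma 3.1(a), a decrement undoes the increment that created the current vertex. It therefore lowers the height by one, and is impossible at height 0. By (3), the remaining steps keep the current vertex, and a zero test requires the initial one. Hence the height always equals the value of $c$, and the model describes a halting run.

Conversely, follow a halting run while maintaining a stack of numbers, initially containing one number. An increment pushes an unused number, and a decrement pops. The entry at height $k$ is placed on side $k\bmod 2$ of a pair. At an increment or decrement, use the pair formed by the old top and the new top. Elsewhere, pair the top with a dummy number. Lemma 3.1(b) turns these pairs into a model. ∎

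## 4. Hierarchies Simplify Things: From SAT(LRV[$\mathcal K$]) to Control State Reachability

### 4.1. Reduction to a Chain of Keys

**Lemma 4.1.** *If $\mathcal K$ is hierarchical of depth $h$, then $\mathrm{SAT}(\mathrm{LRV}[\mathcal K])$ and $\mathrm{SAT}(\mathrm{LRV}[h])$ are interreducible in polynomial time. The same holds with past obligations.*

*Proof.* Fix an injective coding of tuples by natural numbers.

Given a formula of $\mathrm{LRV}[h]$, choose keys $K_1\subsetneq\dots\subsetneq K_h$ and replace $\approx_j$ by $\approx_{K_j}$, and likewise for $\not\approx_j$. Models are transferred in one direction by putting component $j$ in all fields of $K_j\setminus K_{j-1}$, where $K_0=\emptyset$. In the other direction, take the code of the restriction to $K_j$ as component $j$.

Now take a formula of $\mathrm{LRV}[\mathcal K]$. Let $\lambda(K)\le h$ be the number of keys contained in $K$. Introduce a variable $x_K$ for each variable $x$ and key $K$. Replace each comparison of $x$ with $y$ on $K$ by the corresponding comparison of $x_K$ with $y_K$ at level $\lambda(K)$. Add the conjuncts $\mathsf G(x_K\approx_{\lambda(K')}x_{K'})$ for $K'\subsetneq K$.

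Given a model of the original formula, let $x_K$ list the codes of the restrictions of $x$ to the keys contained in $K$, in increasing order, padded with zeros. By (H1), this gives a model of the new formula.

Conversely, (H2) provides fields $f(K)$ such that $f(K')\in K$ iff $K'\subseteq K$. In particular, $f$ is injective. Given a model of the new formula, put in field $f(K)$ of $x$ the code of the first $\lambda(K)$ components of $x_K$. Put 0 in all other fields. By the added conjuncts, two such records agree on $K$ iff the corresponding prefixes of length $\lambda(K)$ are equal. ∎

Next we remove inequality obligations and long offsets, in the manner of [DFP16].

**Lemma 4.2.** *Every formula of $\mathrm{LRV}[h]$ has an equisatisfiable formula without $\not\approx$ and with only offsets $k\le1$. It has polynomially many variables and distinct subformulas, and can be computed in exponential time.*

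*Proof.* Treat inequality obligations from the innermost outwards. For $x\not\approx_j\langle\psi?\rangle y$, introduce a variable $u$ and the conjunct
$$\mathsf G\big((\psi\Rightarrow u\approx_jy)\wedge(\neg\psi\wedge\mathsf{XF}\psi\Rightarrow u\approx_j\mathsf Xu)\big).$$
It says that $u$ holds the $j$-prefix of $y$ at the first position satisfying $\psi$ from the current one onwards, if there is such a position. The obligation is then equivalent to
$$\mathsf{XF}\psi\wedge\big(\neg(x\approx_j\mathsf Xu)\vee\mathsf{XF}(\mathsf{XF}\psi\wedge\neg(u\approx_j\mathsf Xu))\big).$$
For $k\ge2$, replace $x\approx_j\mathsf X^ky$ by $\mathsf X^k\top\wedge x\approx_jy_k$. Here $y_0=y$, and $y_1,\dots,y_k$ are new variables subject to $\mathsf G(\mathsf X\top\Rightarrow y_{i+1}\approx_h\mathsf Xy_i)$. ∎

### 4.2. From Satisfiability to Control State Reachability

As in [DFP16], we read models backwards. The prefixes of the records read so far form a tree.

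**Proposition 4.3.** *$\mathrm{SAT}(\mathrm{LRV}[h])$ reduces in exponential time to control state reachability for tree systems of height $h$.*

*Proof.* Let $\varphi$ be as in Lemma 4.2, with variables $\mathcal V$ and subformulas $\mathit{Sub}$. The root is labelled by $q_0$, by $q_f$, or by a subset of $\mathit{Sub}$. Every other node is labelled by a pair $(C,Z)$ with $C\subseteq\mathcal V$ and $Z\subseteq\mathcal V\times\mathit{Sub}$.

For a rule $(L,R)$ and a non-root node $v$, write $(C_L(v),Z_L(v))$ and $(C_R(v),Z_R(v))$ for its two labels. The first is $(\emptyset,\emptyset)$ if $v\notin L$. Let $\Phi'$ and $\Phi$ be the root labels of $L$ and $R$. We take all rules with $\Phi\subseteq\mathit{Sub}$ and $\Phi'\neq q_f$ that satisfy the following.

1. For each $x$, the nodes with $x\in C_R(v)$ form a path from depth 1 to depth $h$. The same holds for $C_L$, unless $\Phi'=q_0$, in which case $L$ is a single node. Every non-root node has $C_L(v)\cup C_R(v)\neq\emptyset$.
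2. $Z_R(v)=Z_L(v)\cup(C_R(v)\times\Phi)$.
3. Let $v$ be the node of depth $j$ with $x\in C_R(v)$. The subformulas $x\approx_jy$, $x\approx_j\mathsf Xy$ and $x\approx_j\langle\psi?\rangle y$ belong to $\Phi$ iff, respectively, $y\in C_R(v)$, $y\in C_L(v)$ and $(y,\psi)\in Z_L(v)$.
4. $\Phi$ respects the Boolean connectives. The sets $\Phi,\Phi'$ satisfy the usual one-step laws of LTL for a position and its successor. If $\Phi'=q_0$, then $\Phi$ satisfies the laws for a last position.

Finally, a root label $\Phi$ may be changed to $q_f$ if $\varphi\in\Phi$ and $\Phi$ satisfies the laws for a first position. Every rule has at most $1+2h\cdot\mathrm{card}(\mathcal V)$ nodes, so the system has exponential size.

Given a model $\sigma$ and sets $\Phi_i\subseteq\mathit{Sub}$, define a tree $t_i$ as follows. Its nodes are the prefixes of the records at positions $i'\ge i$. Its root is labelled $\Phi_i$, and any other node $v$ has the label
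$$C=\{x: v\text{ is a prefix of }\sigma(i)(x)\},$$
$$Z=\{(y,\psi): v\text{ is a prefix of }\sigma(i')(y)\text{ and }\psi\in\Phi_{i'}\text{ for some }i'\ge i\}.$$
If $\sigma$ satisfies $\varphi$, let $\Phi_i$ be the set of subformulas true at $i$. Then $q_0,t_{|\sigma|-1},\dots,t_0$ is a run, and one more step makes it accepting.

Conversely, take an accepting run. Discard its last step and number the other steps in decreasing order, ending with 0. Name the nodes by distinct numbers, and let $\sigma(i)(x)$ list the names along the path marked $x$ after step $i$. Let $\Phi_i$ be the root label after that step.

Condition (1) forces each step to match all nodes with nonempty $C$. Together with (2), this shows by induction that the tree after step $i$ is $t_i$. By (3), (4) and structural induction, $\Phi_i$ is the set of subformulas true at $i$. Hence $\sigma$ satisfies $\varphi$. ∎

## 5. Saving One Level: Short Runs in Tree Systems

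Fix a tree system of height $h\geq1$ with $d$ labels, whose rules have at most $r$ nodes. Suppose that its shortest accepting run has length $N$. The usual argument extracts from this run a bad sequence in $T_h$, which leads to $\mathbf F_{\Omega_h}$. We show that it suffices to consider bad sequences in $T_{h-1}$, together with bad sequences of trees whose roots have boundedly many children.

### 5.1. Runs with a Supply of Subtrees

Rackoff [Rac78] treats counters with large values as unbounded. For ν-Petri nets, Lazić and Schmitz [LS16] observed that the sets of vectors available in unbounded quantity evolve monotonically in the backward coverability algorithm. The next lemma develops these two ideas at arbitrary height, working directly with lengths of runs.

Let $X=T_{h-1}$ and $X_\ell=\{x\in X:|x|\le r\ell\}$. Note that $\mathrm{card}(X_\ell)\le(4d)^{r\ell}$. In this subsection, we identify a child of the root with its subtree, which is an element of $X$.

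**Lemma 5.1.** *There are indices $0=a_0<\dots<a_s<a_{s+1}=N+1$, trees $x_1,\dots,x_s\in X$ and trees $t_0,\dots,t_N\in T_h$ such that:*

(a) *the sequence $x_1,\dots,x_s$ is bad, and $|x_j|\le ra_j$;*

(b) *$|t_\ell|\le1+r\ell$ for all $\ell$;*

(c) *for each $j\le s$, the trees $t_\ell$ with $a_j\le\ell<a_{j+1}$ form a bad sequence, and their roots have at most $m_j=ra_j\cdot\mathrm{card}(X_{a_j})$ children.*

*Proof.* We use two properties of runs. First, a run from $t$ can be replayed from any $t'\ge t$. Second, a run of length $\ell$ matches at most $r\ell$ nodes of its initial tree, and it remains valid if the unmatched non-root nodes are deleted. We call this deletion *pruning*.

For a finite multiset $B$ over $X$, let $t+B$ be $t$ with the members of $B$ added as children of the root. For a downward closed set $S\subseteq X$, let $\delta_S(t)\in\mathbb N\cup\{\infty\}$ be the least length of an accepting run from $t+B$, over all finite multisets $B$ over $S$. Enlarging $t$ or $S$ cannot increase $\delta_S(t)$. Call $S$ *$\ell$-slow* if $\delta_S$ takes the value $\ell$.

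**Claim 1.** *An $(\ell+1)$-slow set is $\ell$-slow.*

Let $\delta_S(t)=\ell+1$, and let $t+B\to t'$ be the first step of a run witnessing this. Then $\delta_S(t')\le\ell$. Suppose that $t'+B'$ had an accepting run of length less than $\ell$, with $B'$ over $S$. Since $t+B+B'\to t'+B'$, we would get $\delta_S(t)\le\ell$. Thus $\delta_S(t')=\ell$.

**Claim 2.** *Whether $S$ is $\ell$-slow depends only on $S\cap X_\ell$.*

Suppose that $S\cap X_\ell=S'\cap X_\ell$, and take an accepting run of length at most $\ell$ from $t+B$, with $B$ over $S$. After pruning, the remaining members of $B$ lie in $S\cap X_\ell\subseteq S'$. Hence $\delta_S(t)\le\ell$ implies $\delta_{S'}(t)\le\delta_S(t)$. The claim follows by symmetry.

*Choice of supplies.* Put $S_{N+1}=\emptyset$. This set is $N$-slow, since $\delta_\emptyset(q_0)=N$. For $\ell=N,\dots,0$ in turn, consider the $\ell$-slow downward closed sets that contain $S_{\ell+1}$. By Claim 1, $S_{\ell+1}$ is one of them. Choose one, $S$, for which $\mathrm{card}(S\cap X_\ell)$ is largest, and put
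$$S_\ell=\{x\in X:\text{every }y\in X_\ell\text{ with }y\le x\text{ belongs to }S\}.$$
This set is downward closed, contains $S$, and has the same intersection with $X_\ell$ as $S$. It is therefore $\ell$-slow, by Claim 2. We obtain $S_0\supseteq\dots\supseteq S_N$ with two properties.

- **(S1)** Every $x\notin S_\ell$ lies above some $y\in X_\ell\setminus S_\ell$.
- **(S2)** If $y\in X_\ell\setminus S_\ell$ and $S'=S_\ell\cup\{x:x\le y\}$, then all finite values of $\delta_{S'}$ are less than $\ell$.

Property (S1) follows from the definition of $S_\ell$. Property (S2) follows from maximality and Claim 1.

**Claim 3.** *If $\ell\le\delta_{S_\ell}(t)<\infty$, then the root of $t$ has at most $r\ell\cdot\mathrm{card}(X_\ell)$ children outside $S_\ell$.*

Suppose otherwise. By (S1), some $y\in X_\ell\setminus S_\ell$ lies below more than $r\ell$ children. Take $S'$ as in (S2). The value $\delta_{S'}(t)$ is finite, hence less than $\ell$. So there is an accepting run of length less than $\ell$ from some $t+B+B'$, where $B$ is over $S_\ell$ and all members of $B'$ are below $y$.

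This run matches at most $r\ell$ children of the root in total. We can therefore assign to the matched members of $B'$ distinct *unmatched* children of $t$ that lie above $y$. It follows that the pruned initial tree embeds in $t+B$. Thus $\delta_{S_\ell}(t)<\ell$, a contradiction.

*Conclusion of the proof.* Let $a_0<\dots<a_s$ be the left ends of the maximal intervals on which $S_\ell$ is constant. Let $t_\ell$ be a smallest tree with $\delta_{S_\ell}(t_\ell)=\ell$. Pruning gives (b).

No child of the root of $t_\ell$ belongs to $S_\ell$, since removing such a child would not change $\delta_{S_\ell}$. For $a_j\le\ell<a_{j+1}$ we have $S_\ell=S_{a_j}$, so Claim 3 at index $a_j$ bounds the number of children by $m_j$. If $\ell<\ell'$ both lie in this interval, then $t_\ell\le t_{\ell'}$ would imply $\ell'\le\ell$. This proves (c).

For $j\ge1$, apply (S1) to an element of $S_{a_j-1}\setminus S_{a_j}$. Since $S_{a_j-1}$ is downward closed, we obtain $x_j\in X_{a_j}$ with $x_j\in S_{a_j-1}\setminus S_{a_j}$. For $j<j'$, we have $x_{j'}\in S_{a_j}$ and $x_j\notin S_{a_j}$, so $x_j\not\le x_{j'}$. This proves (a). ∎

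### 5.2. From Bad Sequences to Ordinals

We use the method of residuals and reflections [SS11], applied to nested multisets in [Ros17, BS26]. We prove the version that we need.

Define ordered sets $W(\alpha)$ and $V(\beta)$ by mutual recursion.

- If $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ in Cantor normal form, then $W(\alpha)$ is the disjoint union of $V(\beta_1),\dots,V(\beta_k)$. Elements of different summands are incomparable.
- $V(\beta)$ is the set of finite multisets over $W(\beta)$. We put $v\le v'$ if the members of $v$ can be mapped injectively to greater or equal members of $v'$.

The size of a multiset is one plus the sum of the sizes of its members. We have
$$V(\beta)\times V(\beta')\cong V(\beta\oplus\beta'),$$
and under this isomorphism a pair $(v,v')$ has size $|v|+|v'|-1$. Moreover, $T_k\cong W(\alpha_k)$ with sizes preserved, where
$$\alpha_0=d,\qquad\alpha_k=\omega^{\alpha_{k-1}}\cdot d.$$

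A *reflection* is a map $f$ such that $|f(v)|\le|v|$, and $f(v)\le f(v')$ implies $v\le v'$. Reflections send bad sequences to bad sequences. We write $W/w=\{v\in W:w\not\le v\}$. Define the increasing elementary function $c$ by $c(0)=1$ and $c(n)=1+n^2(n+2+c(n-1))$.

**Lemma 5.2.** *If $w\in W(\alpha)$ and $|w|\le n$, there are an ordinal $\alpha'<\alpha$ with $\|\alpha'\|\le c(n)\|\alpha\|$ and a reflection from $W(\alpha)/w$ to $W(\alpha')$.*

*Proof.* We use induction on $n$. Let $w$ lie in the summand $V(\beta)$, and write $\alpha=\bar\alpha\oplus\omega^\beta$. Let $w=\{w_1,\dots,w_k\}$, so that $k<n$. Each $w_i$ lies in a summand $V(\gamma_i)$ of $W(\beta)$. Write $\beta=\bar\beta_i\oplus\omega^{\gamma_i}$.

Since $V(\gamma_i)=W(\omega^{\gamma_i})$, the induction hypothesis gives reflections
$$f_i:V(\gamma_i)/w_i\to W(\theta_i),\qquad \theta_i<\omega^{\gamma_i},\quad\|\theta_i\|\le c(n-1)\|\beta\|.$$

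Let $v\in V(\beta)$ with $w\not\le v$. For some $i$, the number $m$ of members of $v$ above $w_i$ is less than $k$, since otherwise $w$ could be embedded greedily. Choose such an $i$ and split $v$ into three parts.

- The members outside the summand $V(\gamma_i)$ form an element of $V(\bar\beta_i)$.
- The $m$ members above $w_i$, listed in any order, form an element of $V(\gamma_i)^m\cong V(\gamma_i\otimes m)$.
- The images under $f_i$ of the remaining members form an element of $V(\theta_i)$.

Together they give an element of $V(\beta_{i,m})$ of size at most $|v|$, where
$$\beta_{i,m}=\bar\beta_i\oplus(\gamma_i\otimes m)\oplus\theta_i.$$
If two multisets have the same $(i,m)$ and their images are ordered, then their three parts are ordered, and so are the multisets.

Both $\gamma_i$ and $\theta_i$ are below $\omega^{\gamma_i}$, and the ordinals below $\omega^{\gamma_i}$ are closed under $\oplus$. Hence $\beta_{i,m}<\beta$. Leaving the other summands of $W(\alpha)$ unchanged, we obtain a reflection into $W(\alpha')$ for
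$$\alpha'=\bar\alpha\oplus\bigoplus_{1\le i\le k,\ 0\le m<k}\omega^{\beta_{i,m}}<\alpha.$$
Finally, $\|\alpha'\|\le\|\alpha\|+n^2\big(1+(n+1+c(n-1))\|\beta\|\big)\le c(n)\|\alpha\|$. ∎

Apply the lemma to the first element of a bad sequence, reflect the remaining elements, and repeat. This gives the following.

**Corollary 5.3.** *A bad sequence $w_1,\dots,w_k$ in $W(\alpha)$ yields ordinals $\alpha>\xi_1>\dots>\xi_k$ with $\|\xi_i\|\le\|\alpha\|\prod_{j\le i}c(|w_j|)$.*

### 5.3. The Upper Bound

**Theorem 5.4.** *Control state reachability for tree systems of height $h$ is in EXPSPACE for $h=1$, and in $\mathbf F_{\kappa_h}$ for every fixed $h\ge2$.*

*Proof.* Let $n\geq d,r$ be the size of the system, and apply Lemma 5.1.

For $h=1$, we have $s\le d$ and $a_{j+1}\le a_j+d(rda_j+1)^d$. Hence $N$ is doubly exponential in a polynomial of $n$. A run can be guessed in exponential space by storing, in binary, the number of leaves with each label.

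Let $h\ge2$ and $\beta=\alpha_{h-2}$, so that $X\cong W(\omega^\beta\cdot d)$. Put $\xi_0=\omega^\beta\cdot d$. Corollary 5.3, applied to $x_1,\dots,x_s$, gives ordinals $\xi_0>\xi_1>\dots>\xi_s$.

Consider a tree whose root has at most $m$ children, and list these children in any order. There are at most $d(d+1)^m$ possibilities for the root label together with the list of their labels. Below each child is a multiset in $V(\beta)$. Padding with empty multisets gives an element of $V(\beta)^m\cong V(\beta\otimes m)$. This defines a reflection from the set of such trees to
$$W\big(\omega^{\beta\otimes m}\cdot d(d+1)^m\big).$$

Let $\gamma$ be the leading exponent of $\beta$, and put $\mu=\omega^{\gamma+1}$. Then $\beta\otimes m<\mu$ for *every* $m$. For each $j$, Lemma 5.1(c) and Corollary 5.3 therefore give a strictly decreasing sequence of ordinals $\eta_\ell<\omega^\mu$, indexed by $a_j\le\ell<a_{j+1}$. Put
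$$\zeta_\ell=\omega^\mu\cdot\xi_j+\eta_\ell\qquad(a_j\le\ell<a_{j+1}).$$
Then
$$\omega^{\mu+\beta+1}>\zeta_0>\zeta_1>\dots>\zeta_N.$$

We next bound the norms. We have $\|\zeta_\ell\|\le(1+\|\mu\|)\|\xi_j\|+\|\eta_\ell\|$, and $\|\beta\|$ and $\|\mu\|$ are polynomial in $d$. Also $j\le a_j\le\ell$ and $m_j\le r\ell(4d)^{r\ell}$. The bounds of Corollary 5.3 for $\xi_j$ and $\eta_\ell$ each involve at most $\ell+1$ factors, all at most $c(1+r\ell)$. Thus $\|\zeta_\ell\|\le E(n+\ell)$ for an elementary function $E$ that depends only on $h$.

It remains to check that $\mu+\beta+1<\kappa_h$.

- If $h=2$, then $\mu+\beta+1=\omega+d+1<\omega\cdot2$.
- If $h\ge3$, then $\beta<\Omega_{h-1}$, so $\gamma<\Omega_{h-2}$. Since $\Omega_{h-2}$ is a limit ordinal, $\mu<\Omega_{h-1}$. The ordinals below $\Omega_{h-1}$ are closed under addition, so $\mu+\beta+1<\Omega_{h-1}$.

Proposition 2.1 now gives $N\le F_{\kappa_h}(p(n))$. The algorithm guesses a run of at most this length. ∎

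Lemma 4.1, Proposition 4.3 and Theorem 5.4 give all the upper bounds in Theorem 1.1.

## 6. Simulating Nested Counters

### 6.1. Hardness Results for Nested Counter Systems

**Proposition 6.1.** *For $h\ge2$, coverability for $h$-NCS is $\mathbf F_{\kappa_h}$-hard.*

*Proof.* For $h\ge3$, this is known. It was stated in [DT16], and a gap in that proof was pointed out in [BS26]. It follows from the $\mathbf F_{\Omega_{h-1}}$-hardness of $(h-1)$-NCS with resets [BS26] and their reduction to $h$-NCS [DMS26].

For $h=2$, we use ν-Petri nets, whose coverability problem is $\mathbf F_{\omega\cdot2}$-hard [LS16]. A configuration is a finite multiset of vectors in $\mathbb N^P$, and configurations are ordered by embedding. A transition selects a fixed number of distinct members. It subtracts a fixed vector from each, without going below zero, and then adds a fixed vector to each. It also inserts some fixed new members.

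Represent a vector $\mathbf v$ by a child of the root having $\mathbf v(q)$ leaves labelled $q$, for each $q\in P$. Using the root label as a program counter, a 2-NCS marks the selected children with distinct labels. It then removes and adds leaves one at a time, clears the marks, and creates the new children. Between simulated transitions the root has a fixed idle label, and the trees reached with this label represent exactly the reachable configurations. ∎

### 6.2. Reasoning about Tree Systems with LRV[$h$]

An obligation detects only whether a value occurs somewhere later, whereas the label of a node can change many times. We therefore represent each node by a *token*: a record that is consumed and replaced whenever the node is matched.

**Proposition 6.2.** *Control state reachability for tree systems of height $h$ reduces in polynomial time to $\mathrm{SAT}(\mathrm{LRV}[h])$.*

*Proof.* A run is again written from right to left. Each position satisfies exactly one proposition $p_\rho$, where $\rho=(L,R)$ is a rule. A propositional LTL formula checks that the root labels of consecutive rules fit, starting from $q_0$ and ending in $q_f$.

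For each rule $\rho$, introduce separate variables $\mathit{in}_v$ for the non-root nodes of $L$, and $\mathit{out}_v$ for the non-root nodes of $R$. The *type* of such a variable consists of the depth of $v$ and its label in $L$ or $R$, respectively. If $z$ is a variable of the rule $\rho'$, put
$$\mathit{old}_j(w,z)=(w\approx_j\langle p_{\rho'}?\rangle z).$$
At every position satisfying $p_\rho$, we require the following of the variables of $\rho$. Here $v$ ranges over non-root nodes, $j$ is the depth of $v$, and $z$ ranges over the variables of all rules.

1. The records $\mathit{in}_v$ are pairwise distinct, and so are the records $\mathit{out}_v$.
2. For $v\in L$, the formula $\mathit{old}_h(\mathit{in}_v,z)$ holds for some out-variable $z$ of the same type as $\mathit{in}_v$, and for no in-variable $z$.
3. For $v\in R$, the formula $\mathit{old}_h(\mathit{out}_v,z)$ holds for no out-variable $z$.
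4. For $v\in L$, we have $\mathit{out}_v\approx_{\min(j,h-1)}\mathit{in}_v$. For $v\in R$ with a non-root parent $u$, we have $\mathit{out}_v\approx_{j-1}\mathit{out}_u$.
5. For $v\in R\setminus L$ with $j<h$, the formula $\mathit{old}_j(\mathit{out}_v,z)$ holds for no out-variable $z$. Moreover, $\neg(\mathit{out}_v\approx_j\mathit{out}_u)$ holds for every other node $u\in R$ of depth $j$.

Given an accepting run, name its nodes by distinct numbers. Whenever a node of depth $j$ is created or matched, give it a new token. This token consists of the names of the first $\min(j,h-1)$ non-root nodes on its path, padded to length $h$ with a number used nowhere else. Let $\mathit{in}_v$ and $\mathit{out}_v$ hold the old and the new token of the node corresponding to $v$. Conditions (1)–(5) hold.

Conversely, read a model from right to left. Say that a step *produces* its out-records and *consumes* its in-records. By (1) and (3), a record is produced at most once, so it has a unique type. Call it *live* if it has been produced and not yet consumed. We maintain two invariants.

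- For $j<h$, the live tokens of depth $j$ have pairwise distinct $j$-prefixes.
- Every live token of depth $j\ge2$ shares its $(j-1)$-prefix with a live token of depth $j-1$, which we call its parent.

With the tokens of depth 1 attached to a root, the live tokens thus form a labelled tree.

By (1) and (2), the in-records of a step are distinct live tokens of the required types. By (4), they define an embedding of $L$. Again by (4), replacing $\mathit{in}_v$ with $\mathit{out}_v$ preserves the parent and the children of the token, and every new token is attached as prescribed by $R$. By (5), a new token of depth $j<h$ has an unused $j$-prefix, so it acquires no other children. The invariants are preserved, and the step applies $\rho$. The model therefore describes an accepting run. ∎

For $h\ge2$, the lower bounds in Theorem 1.1 follow from Proposition 6.1, the reduction of Section 2.2, Proposition 6.2 and Lemma 4.1. For $h=1$, they follow from Lemma 4.1 and the 2EXPSPACE-hardness of LRV [DFP16]. This completes the proof of Theorem 1.1.

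## 7. Variants and Implications

### 7.1. Adding Past Obligations

With navigation in both directions, nested data are known to cause undecidability in related logics [BB07, DHLT14]. The same phenomenon completes the classification here.

**Theorem 7.1.** *$\mathrm{SAT}(\mathrm{PLRV}[\mathcal K])$ is $\mathbf F_\omega$-complete if $\mathcal K$ is hierarchical of depth 1, and undecidable otherwise.*

*Proof.* At depth 1, the problem is equivalent to reachability in vector addition systems, by Lemma 4.1 and [DFP16]. That problem is $\mathbf F_\omega$-complete [LeS19, CO21, Ler21].

By Theorem 3.2 and Lemma 4.1, it remains to treat $\mathrm{PLRV}[2]$. Take a Minsky machine that empties its counters before halting, and write its transitions from left to right. For each counter, use a variable $x$ and require at all positions
$$\begin{aligned}
\neg\mathit{zero}\wedge\mathsf X\top&\Rightarrow x\approx_1\mathsf Xx,\\
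\mathit{zero}&\Rightarrow\neg(x\approx_1\langle\top?\rangle x),\\
\mathit{inc}&\Rightarrow\neg(x\approx_2\langle\mathit{inc}?\rangle x)\wedge x\approx_2\langle\mathit{dec}?\rangle x,\\
\mathit{dec}&\Rightarrow\neg(x\approx_2\langle\mathit{dec}?\rangle x)\wedge x\approx_2\langle\mathit{inc}?\rangle^{-1}x.
\end{aligned}$$
Cut the word after each zero test of this counter. The first two lines say that the first component of $x$ identifies the segment. The last two say that, within each segment, equality of records matches increments bijectively with later decrements. Such a matching exists iff the counter never becomes negative and is zero at the end of each segment. ∎

### 7.2. Nested Counter Systems and Parameterised Verification

Theorem 5.4, Proposition 6.1 and the reduction of Section 2.2 give the following.

**Corollary 7.2.** *Coverability for $h$-NCS is $\mathbf F_{\omega\cdot2}$-complete for $h=2$, and $\mathbf F_{\Omega_{h-1}}$-complete for every $h\ge3$.*

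In view of [BS26], resets therefore raise the complexity by exactly one level of the tower when $h\ge3$.

The same gap appears in [DMS26] for finite-state processes that communicate by rendez-vous with their parents and children, on trees of depth at most $h$. The question there is whether the root can reach a given state on some such tree. This is an instance of control state reachability at height $h$. Processes are created on demand in their initial state, and each action is a rule along a path from the root. Theorem 5.4 and the lower bound of [DMS26] show that this problem is $\mathbf F_{\Omega_{h-1}}$-complete for every $h\ge3$.

## 8. Conclusion

The complexity of reasoning about repeating tuples depends only on whether the keys form a hierarchy and, if they do, on its depth. The table summarises the results. All entries in the decidable cases are completeness results.

| Family $\mathcal K$ | $\mathrm{LRV}[\mathcal K]$ | $\mathrm{PLRV}[\mathcal K]$ |
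|---|---|---|
| hierarchical, depth 1 | 2EXPSPACE | $\mathbf F_\omega$ |
| hierarchical, depth 2 | $\mathbf F_{\omega\cdot2}$ | undecidable |
| hierarchical, depth $h\ge3$ | $\mathbf F_{\Omega_{h-1}}$ | undecidable |
| not hierarchical | undecidable | undecidable |

We have considered finite words, with the same keys available in local comparisons and in obligations. Infinite words, and separate key families for the two kinds of comparison, are not treated here.
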